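# Wasserstein-1 Central Limit Theorem Rates: A Short Proof for Markov Chains and Local Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Zhang and Xie (2026a) asserts that vector-valued additive functionals of a geometrically ergodic Markov chain obey the central limit theorem (CLT) at the optimal rate $\mathcal O(n^{-1/2})$ in Wasserstein-1 distance. We give a short proof under the same hypotheses, including time-varying functions and a nonstationary start. We also prove their optimal rate for locally dependent data.

The proof for Markov chains smooths the test function at the scale of the unknown distance and then applies one telescoping lemma three times. It needs no split chain, time reversal, coupling of trajectories or Poisson equation. It also repairs the original argument, whose auxiliary bound we show to be false as stated.

**Key words:** central limit theorem, Wasserstein distance, Markov chains, local dependence, Stein's method

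## 1. Introduction

When a simulation or a learning algorithm is stopped after $n$ steps, its error is commonly treated as Gaussian. A CLT rate quantifies the cost of doing so. We measure this cost in the Wasserstein-1 distance
$$
\mathcal W_1(\nu,\mu):=\inf_{X\sim\nu,\ Y\sim\mu}\mathbb E|X-Y|=\sup_{\varphi\ 1\text{-Lipschitz}}\Big(\int\varphi\,d\nu-\int\varphi\,d\mu\Big),
$$
where the second equality is Kantorovich–Rubinstein duality.

For i.i.d. vectors with three moments, Gallouët et al. (2018) obtained the rate $n^{-1/2}\log n$, and Raič (2018) removed the logarithm. For Markov chains, Srikant (2025) and Wu et al. (2025) reached $n^{-1/2}\log n$, and Srikant asked whether the logarithm is needed. Zhang and Xie (2026a) stated the rate $n^{-1/2}$ for geometrically ergodic chains and for locally dependent data. This order is best possible already for independent signs, whose normalized sum lives on a lattice of mesh $2/\sqrt n$.

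### 1.1 Challenges for $\mathcal W_1$ CLT Rates under Dependence

**Challenge 1: the logarithm.** Stein's method calls for three derivatives of the solution to the Stein equation. For a Lipschitz test function in dimension $d\ge2$, the third derivative can be unbounded (Raič 2004).

**Challenge 2: conditioning on one summand is not enough.** For a standardized sum $W=\sum_iU_i$, Proposition 1 of Zhang and Xie (2026a) claims that
$$
\mathcal W_1\big(\mathcal L(W),\mathcal N(0,I_d)\big)\lesssim\sum_i\mathbb E\Big[|U_i|\,\mathcal W_2^2\big(\mathcal L(W),\mathcal L(W\mid U_i)\big)\Big],\tag{1}
$$
where $\mathcal W_2$ is the quadratic Wasserstein distance. They derive (1) from Raič's abstract theorem. For Markov chains, they then bound its right side using regeneration, the time-reversed chain and two maximal couplings. Both of their optimal rates rest on (1), which fails for the example in Appendix C.1.

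### 1.2 Our Contributions

- **Markov chains.** Theorem 1 is Theorem 3 of Zhang and Xie (2026a) at full strength. Beyond elementary analysis and duality, the proof imports only the textbook convergence bound (2).
- **Local dependence.** Theorem 2 gives their Theorem 1 under three moments, with the same dependence on the degree and the covariance. Under fewer moments it gives their rate in $n$ and corrects the power of the degree.

Their $\mathcal W_p$ bounds for $p\ge2$ are separate results, which we do not treat.

### 1.3 Related Work

**Origins of the method.** The closest earlier work is Raič (2018). The removal of the logarithm in Proposition 1 is his idea, reduced to the form we need: an averaged third derivative is compared with its Gaussian value, at a cost proportional to the unknown distance. Self-referential estimates of this kind go back to Bergström (1944) and Götze (1991). The interpolation formula is that of Barbour (1990) and Götze (1991).

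Deleting windows around a summand is the method of Stein (1972) and Tikhomirov (1980); see also Sunklodas (2007). Lemma 1(ii) is a mixing inequality in the style of Davydov (1968). Our simplification is Lemma 2, which replaces the resulting multiple sums by one reusable estimate.

**Other rates under dependence.** Pène (2005) proved the multivariate rate $n^{-1/2}$ for a class of bounded stationary sequences. Hafouta and Leppänen (2026) obtain optimal scalar $\mathcal W_2$ rates by expanding the same deleted-window sums term by term, also with a self-referential estimate. Zhang and Xie (2026b) obtain optimal $\mathcal W_p$ rates, $p\ge2$, for uniformly ergodic chains with more than $2p$ moments. The martingale bounds of Fang et al. (2026) give $n^{-1/2}\log n$ under conditions on the conditional covariances. None of these results covers Theorem 1.

### 1.4 Notation

We write $|\cdot|$ for the Euclidean norm of a vector or tensor, $\|\xi\|_p:=(\mathbb E|\xi|^p)^{1/p}$, and $\mathcal L(\xi)$ for the law of $\xi$. The vector $Z\sim\mathcal N(0,I_d)$ is independent of the data. For $F:\mathbb R^d\to\mathbb R^d$, $\nabla F$ is the Jacobian and $\operatorname{div}F$ is its trace. The constants in $\lesssim$ and $\mathcal O(\cdot)$ may depend on $d$, on fixed exponents and, for Markov chains, on the quantities listed in Theorem 1. They never depend on $n$ or on a time index.

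## 2. Central Limit Theorem for Markov Chains

Let $\{x_t\}_{t\ge0}$ be a Markov chain with kernel $P$ on a general state space $\mathcal X$.

**Assumption 1 (Geometric Ergodicity).** The chain is $\psi$-irreducible and aperiodic, and $PV\le\lambda V+L\mathbf 1_{\mathcal C}$ for some $V:\mathcal X\to[1,\infty)$, $\lambda\in[0,1)$, $L<\infty$ and petite set $\mathcal C$. In addition, $\mathbb EV(x_0)<\infty$.

By Theorem 15.0.1 of Meyn and Tweedie (2009), there are an invariant law $\pi$ and constants $c_0<\infty$, $\rho\in(0,1)$ such that
$$
|P^mg(x)-\pi(g)|\le c_0\rho^mV(x)\qquad\text{for all }x\in\mathcal X,\ m\ge0,\ |g|\le V.\tag{2}
$$
Iterating the drift inequality gives $v:=\sup_t\mathbb EV(x_t)\le\mathbb EV(x_0)+L/(1-\lambda)$.

For measurable $h_t:\mathcal X\to\mathbb R^d$ with $\pi(h_t)=0$, put
$$
S_n:=\sum_{t=0}^{n-1}h_t(x_t),\qquad\Sigma_n:=\tfrac1n\operatorname{Var}(S_n).
$$

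**Theorem 1 (Optimal $\mathcal W_1$ Rate for Markov Chains).** *Let Assumption 1 hold. Suppose that $|h_t|^{2+\delta}\le V$ for some $\delta>1$ and all $t$, and that $\lambda_{\min}(\Sigma_n)\ge c>0$. Then*
$$
\mathcal W_1\big(\mathcal L(S_n/\sqrt n),\mathcal N(0,\Sigma_n)\big)\le Cn^{-1/2},
$$
*where $C$ depends only on $d,\delta,c,c_0,\rho$ and $v$.*

Section 3 states the ingredients, and Appendix A gives the complete proof.

## 3. Technical Overview of the Rate for Markov Chains

### 3.1 An Auxiliary Bound

We cannot bound the third derivative of the Stein solution uniformly. After smoothing at the right scale, however, we can bound its average. The field $F$ below plays the role of the gradient of that solution.

**Proposition 1.** *Let $\mathbb EW=0$, $\operatorname{Var}(W)=I_d$ and $\Delta:=\mathcal W_1(\mathcal L(W),\mathcal N(0,I_d))>0$. There is a smooth $F:\mathbb R^d\to\mathbb R^d$ with bounded derivatives such that, for all $x,y\in\mathbb R^d$ and $\alpha\in(0,1]$,*
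$$
\Delta\le4\,\mathbb E\big[W\cdot F(W)-\operatorname{div}F(W)\big],\tag{3}
$$
$$
|\nabla^2F(x)-\nabla^2F(y)|\lesssim\big(|x-y|/\Delta\big)^\alpha,\tag{4}
$$
$$
|\mathbb E\nabla^2F(W+x)|\lesssim1.\tag{5}
$$
*The constants depend only on $d$ and $\alpha$.*

### 3.2 Conditioning on Growing Windows

Let $r:=2+\delta>3$ and $\varepsilon:=n^{-1/2}$. Define
$$
U_t:=(n\Sigma_n)^{-1/2}\big(h_t(x_t)-\mathbb Eh_t(x_t)\big)\quad(0\le t<n),\qquad W:=\sum_tU_t,
$$
with $U_t:=0$ for all other $t$. Then $\mathbb EW=0$, $\operatorname{Var}(W)=I_d$ and $\|U_t\|_r\lesssim\varepsilon$. For $t<0$, let $x_t$ be a fixed dummy state.

Fix $i\in\{0,\dots,n-1\}$ and read the chain outward from time $i$:
$$
y_k:=(x_{i-k},x_{i+k}),\qquad\mathbb E_k:=\mathbb E[\,\cdot\mid y_0,\dots,y_k].
$$
The sequence $\{y_k\}$ inherits the Markov property and geometric mixing.

**Lemma 1.** *(i) If $\eta$ is an integrable function of $(y_l)_{l\ge k}$, then $\mathbb E_k\eta$ is a function of $y_k$.*

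*(ii) If $\eta$ is a function of $y_k$, $0\le j<k$ and $1\le p<q<\infty$, then*
$$
\|\mathbb E_j\eta-\mathbb E\eta\|_p\lesssim\rho^{(k-j)(1/p-1/q)}\|\eta\|_q .
$$

We delete the summands of $W$ in the same order. Put $Y_0:=U_i$, $Y_k:=U_{i-k}+U_{i+k}$ for $k\ge1$, and
$$
T_k(s):=sY_k+\sum_{l>k}Y_l,\qquad s\in[0,1].
$$
Thus $T_0(1)=W$, $T_k(0)=T_{k+1}(1)$, and $T_k\equiv0$ for $k\ge n$.

**Lemma 2 (Telescoping).** *Let $H$ be a Lipschitz vector- or tensor-valued function on $\mathbb R^d$, and set*
$$
Q_k(s):=\mathbb E_k\big[H(T_k(s))-H(T_k(0))\big].
$$
*Let $1\le p<q<\infty$ and $b\ge0$. If $\|Q_k(s)\|_q\le K(k+1)^b$ for all $k,s$, then*
$$
\big\|\mathbb E_jH(T_j(s))-\mathbb EH(W)\big\|_p\lesssim K(j+1)^{b+1}\qquad\text{for all }j,s.
$$

### 3.3 Proof Outline of Theorem 1

Since $Y_k$ is a function of $y_k$, for smooth $H$ we have
$$
Q_k(s)=\int_0^s\mathbb E_k\big[\nabla H(T_k(u))\big]\,Y_k\,du.\tag{6}
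$$
Lemma 2 therefore turns a conditional bound on $\nabla H$ into one on the fluctuation of $H$, gaining a factor $\varepsilon$. We apply it to $\nabla^2F$, to $\nabla F$, and to $F$ minus a linear map. The resulting bounds have orders $1$, $\varepsilon$ and $\varepsilon^2$. Multiplying by $U_i$ and summing over $i$ bounds (3) by a multiple of $n\varepsilon^3=n^{-1/2}$.

## 4. Central Limit Theorem for Locally Dependent Data

Let $X_0,\dots,X_{n-1}$ be centered random vectors in $\mathbb R^d$ with a dependence graph. This means that families indexed by disjoint vertex sets with no edge between them are independent. Write $N[i]$ for the closed neighborhood of $i$, and put $D:=\max_i|N[i]|$, $S_n:=\sum_iX_i$ and $\Sigma_n:=\operatorname{Var}(S_n)/n$.

**Theorem 2 ($\mathcal W_1$ Rates under Local Dependence).** *Let $\delta\in(0,1]$ and $\kappa:=\max_i\mathbb E|X_i|^{2+\delta}<\infty$. If $\Sigma_n$ is invertible, then*
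$$
\mathcal W_1\big(\mathcal L(S_n/\sqrt n),\mathcal N(0,\Sigma_n)\big)\le C_{d,\delta}\,\kappa\,\frac{\lambda_{\max}(\Sigma_n)^{1/2}}{\lambda_{\min}(\Sigma_n)^{1+\delta/2}}\,D^{1+\delta}\,n^{-\delta/2}.
$$

For $\delta=1$, this is the bound in Theorem 1 of Zhang and Xie (2026a). For $\delta<1$, under their standing assumption $\lambda_{\min}(\Sigma_n)\gtrsim1$, it gives their bound with $D^{1+\delta}$ in place of $D$. Appendix C.2 shows that no smaller power of $D$ is valid.

The proof, in Appendix B, combines Proposition 1 with the neighborhood decomposition of Barbour et al. (1989).

## 5. Conclusion

The optimal $\mathcal W_1$ rate for geometrically ergodic chains follows from Gaussian smoothing and one telescoping lemma. Two questions raised by Zhang and Xie (2026a) are not settled here.

- Does $|h_t|^3\le V$ suffice? Our proof needs $r>3$ because Lemma 1(ii) requires $q>p$.
- What is the sharp dependence on the dimension?

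## Appendix A. Proof of Theorem 1

### A.1 Proof of Proposition 1

By duality and mollification, choose a smooth 1-Lipschitz $\varphi$ with $\mathbb E\varphi(W)-\mathbb E\varphi(Z)\ge3\Delta/4$. Let $\tau:=\Delta/(4\sqrt d)$. Since $\Delta\le\mathbb E|W|+\mathbb E|Z|\le2\sqrt d$, we have $\tau\le1/2$. Define $F:=\int_\tau^{\pi/2}F_t\,dt$, where
$$
F_t(x):=\mathbb E\big[Z\,\varphi(x\cos t+Z\sin t)\big]=\sin t\;\mathbb E\nabla\varphi(x\cos t+Z\sin t).
$$
The two expressions agree by Gaussian integration by parts. Using the first for $\operatorname{div}F_t$ and the second for $x\cdot F_t$ gives
$$
\frac{d}{dt}\,\mathbb E\varphi(x\cos t+Z\sin t)=\operatorname{div}F_t(x)-x\cdot F_t(x).
$$
Integrating in $t$, we obtain (3):
$$
\mathbb E[W\cdot F(W)-\operatorname{div}F(W)]=\mathbb E\varphi(W\cos\tau+Z\sin\tau)-\mathbb E\varphi(Z)\ge\tfrac34\Delta-\tau\big(\mathbb E|W|+\mathbb E|Z|\big)\ge\tfrac14\Delta .
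$$

Since $|\nabla\varphi|\le1$, differentiating the Gaussian density shows that the $k$th derivative of $x\mapsto\mathbb E\nabla\varphi(x+sZ)$ is $\mathcal O(s^{-k})$. Hence
$$
|\nabla^kF_t|\lesssim t^{1-k},\qquad k\ge1.\tag{7}
$$
The cases $k=2,3$ give
$$
|\nabla^2F_t(x)-\nabla^2F_t(y)|\lesssim t^{-1}\min\{1,|x-y|/t\}\le|x-y|^\alpha t^{-1-\alpha}.
$$
Integrating over $t\ge\tau$ proves (4).

Finally, $\mathbb EF_t(Z+x)=\sin t\;\mathbb E\nabla\varphi(x\cos t+Z)$ is smoothed at scale $1$ for every $t$. Therefore $|\mathbb E\nabla^2F(Z+x)|\lesssim1$. By (4), $\nabla^2F$ has Lipschitz constant $\mathcal O(1/\Delta)$, so replacing $Z$ by $W$ changes this expectation by $\mathcal O(1)$. This proves (5). ∎

### A.2 Main Proof

By (2), $|\mathbb Eh_t(x_t)|\lesssim\rho^t$, so $|\mathbb ES_n|\lesssim1$. Lemma 1(ii) with $j=0$, $p=2$ and $q=r$ gives
$$
|\operatorname{Cov}(h_i(x_i),h_{i+k}(x_{i+k}))|\lesssim\rho^{k(1/2-1/r)},
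$$
so $\lambda_{\max}(\Sigma_n)\lesssim1$. Since $S_n/\sqrt n=\Sigma_n^{1/2}W+\mathbb ES_n/\sqrt n$, it is enough to prove
$$
\Delta:=\mathcal W_1(\mathcal L(W),\mathcal N(0,I_d))\lesssim\varepsilon .
$$
We may assume $\Delta\ge\varepsilon$. Take $F$ from Proposition 1, put $A:=\mathbb E\nabla F(W)$, and fix $i$. Recall that $\|Y_k\|_r\lesssim\varepsilon$.

**Step 1: $H=\nabla^2F$.** Given $p\in[1,\infty)$, let $q=2p$. By (4) with $\alpha=1/q$,
$$
\|Q_k(s)\|_q\lesssim\big(\mathbb E|Y_k|/\Delta\big)^{1/q}\lesssim1 .
$$
Lemma 2 and (5) give, for every fixed $p<\infty$,
$$
\|\mathbb E_k\nabla^2F(T_k(s))\|_p\lesssim k+1.
$$

**Step 2: $H=\nabla F$.** Fix $q\in(3,r)$. By (6), Hölder's inequality and Step 1 with $1/p=1/q-1/r$, we have $\|Q_k(s)\|_q\lesssim\varepsilon(k+1)$. Lemma 2 gives
$$
\|\mathbb E_k\nabla F(T_k(s))-A\|_3\lesssim\varepsilon(k+1)^2.
$$

**Step 3: $H(x)=F(x)-Ax$.** Let $1/q=1/3+1/r$, so that $q>3/2$. By (6), Hölder's inequality and Step 2, we have $\|Q_k(s)\|_q\lesssim\varepsilon^2(k+1)^2$. Lemma 2 at $j=0$, $s=1$ gives
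$$
\big\|\mathbb E[H(W)\mid x_i]-\mathbb EH(W)\big\|_{3/2}\lesssim\varepsilon^2.
$$

Now $U_i$ is a centered function of $x_i$ with $\|U_i\|_3\lesssim\varepsilon$. Hence $|\mathbb E[U_i\cdot H(W)]|\lesssim\varepsilon^3$, uniformly in $i$. Since $\mathbb E[W\cdot AW]=\operatorname{tr}A=\mathbb E\operatorname{div}F(W)$, inequality (3) becomes
$$
\Delta\le4\,\mathbb E[W\cdot H(W)]=4\sum_{i=0}^{n-1}\mathbb E[U_i\cdot H(W)]\lesssim n\varepsilon^3=\varepsilon .\qquad∎
$$

### A.3 Proof of Lemma 1

(i) Let $\eta^-$ and $\eta^+$ be bounded functions of $(x_t)_{t\le i-k}$ and $(x_t)_{t\ge i+k}$, respectively. The past and the future of a Markov chain are conditionally independent given the present. Using this at times $i+k$ and $i-k$ gives
$$
\mathbb E_k[\eta^-\eta^+]=\mathbb E[\eta^-\mid x_{i-k}]\;\mathbb E[\eta^+\mid x_{i+k}].
$$
The claim follows by the monotone class theorem.

(ii) Work coordinatewise and put $m:=k-j$. First let $\eta=f(x_{i-k},x_{i+k})$ with $|f|\le1$. Let $\xi$ be a centered function of $y_0,\dots,y_j$ with $|\xi|\le2$. Conditioning on the path up to time $i+j$, and using (2) and $v<\infty$, gives
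$$
\mathbb E[\xi\eta]=\mathbb E[\xi\,\bar f(x_{i-k})]+\mathcal O(\rho^m),\qquad\bar f(x):=\pi(f(x,\cdot)).
$$
If $i<k$, then $x_{i-k}$ is constant and the first term vanishes. Otherwise write $\mathbb E[\xi\mid x_{i-j}]=g(x_{i-j})$ with $|g|\le2$, so that $\mathbb E[\xi\mid x_{i-k}]=P^mg(x_{i-k})$. By (2), this variable is within $\mathcal O(\rho^m)$ of a constant in $L^1$. It is centered, so its $L^1$ norm is $\mathcal O(\rho^m)$.

In both cases $|\mathbb E[\xi\eta]|\lesssim\rho^m$. Taking $\xi$ to be the sign of $\mathbb E_j\eta-\mathbb E\eta$ minus its mean gives $\|\mathbb E_j\eta-\mathbb E\eta\|_1\lesssim\rho^m$. By boundedness, $\|\mathbb E_j\eta-\mathbb E\eta\|_p\lesssim\rho^{m/p}$.

For general $\eta$ with $\|\eta\|_q=1$, split $\eta$ according to whether $|\eta|\le K$. This gives
$$
\|\mathbb E_j\eta-\mathbb E\eta\|_p\lesssim K\rho^{m/p}+K^{1-q/p},
$$
and we choose $K=\rho^{-m/q}$. ∎

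### A.4 Proof of Lemma 2

Write $Q_k:=Q_k(1)$. Telescoping and the tower property give
$$
\mathbb E_jH(T_j(s))=H(0)+Q_j(s)+\sum_{k>j}\mathbb E_jQ_k,\qquad\mathbb EH(W)=H(0)+\sum_{k\ge0}\mathbb EQ_k .
$$
Subtracting,
$$
\mathbb E_jH(T_j(s))-\mathbb EH(W)=Q_j(s)-\sum_{k\le j}\mathbb EQ_k+\sum_{k>j}\big(\mathbb E_jQ_k-\mathbb EQ_k\big).
$$
The first two terms together have $L^p$ norm at most $2K(j+1)^{b+1}$. By Lemma 1(i), $Q_k$ is a function of $y_k$. Lemma 1(ii) therefore bounds the $L^p$ norm of the last sum by a multiple of
$$
K\sum_{k>j}\rho^{(k-j)(1/p-1/q)}(k+1)^b\lesssim K(j+1)^b.\qquad∎
$$

## Appendix B. Proof of Theorem 2

### B.1 Preliminaries

In this appendix, constants depend only on $d$ and $\delta$. Put
$$
r:=2+\delta,\qquad U_i:=(n\Sigma_n)^{-1/2}X_i,\qquad W:=\sum_iU_i,\qquad\varepsilon:=\max_i\|U_i\|_r,
$$
and let $\Delta:=\mathcal W_1(\mathcal L(W),\mathcal N(0,I_d))$. Since $\varepsilon^r\le\kappa\,(n\lambda_{\min}(\Sigma_n))^{-r/2}$, it is enough to prove
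$$
\Delta\lesssim nD\varepsilon^2(D\varepsilon)^\delta.\tag{8}
$$
We have $1\le\mathbb E|W|^2\le nD\varepsilon^2$ and $\Delta\le2\sqrt d$, so (8) holds if $\Delta\le D\varepsilon$. Assume from now on that $\Delta>D\varepsilon$.

Let $G:=\nabla F$, with $F$ as constructed in Appendix A.1. We need two more consequences of (7). The first is the Hölder bound of Gallouët et al. (2018): for $\delta<1$,
$$
|G(x+a)-G(x)|\lesssim\int_0^{\pi/2}(|a|/t)^\delta\,dt\lesssim|a|^\delta.\tag{9}
$$
For the second, let $a_1,\dots,a_m\in\mathbb R^d$ have average $a$, and put $M^2:=\frac1m\sum_k|a_k|^2$. When we expand $\nabla F_t$ around $x+a$ and average over $k$, the linear terms cancel. Hence
$$
\Big|G(x+a)-\frac1m\sum_kG(x+a_k)\Big|\lesssim\int_0^\infty\min\{1,M^2/t^2\}\,dt=2M.\tag{10}
$$

**Lemma 3.** *Fix $i,j$, and put $J:=N[i]\cup N[j]$ and $W':=\sum_{l\notin J}U_l$. Let $\xi$ be a real function of $(U_i,U_j)$, and let $a=\sum_{k\in J}c_kU_k$ with constants $c_k\in[0,1]$. Then*
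$$
\big|\mathbb E\big[\xi\,(G(W'+a)-G(W'))\big]\big|\lesssim\|\xi\|_{r/2}\,(D\varepsilon)^\delta .
$$

*Proof.* For $\delta<1$, use (9), Hölder's inequality and $\|a\|_r\le2D\varepsilon$.

For $\delta=1$, note that $a$ is the average of the vectors $a_k:=|J|c_kU_k$, $k\in J$. They satisfy $\|a_k\|_3\le2D\varepsilon$, so also $\|M\|_3\le2D\varepsilon$. By (10), it is enough to prove the bound with one $a_k$ in place of $a$. We must then estimate
$$
\mathbb E\big[\xi\,\nabla G(W'+sa_k)\,a_k\big],\qquad s\in[0,1].
$$
Write $W'=W''+B$ with $B:=\sum_{l\in N[k]\setminus J}U_l$. Then $B$ is independent of $\xi$, and $W''$ is independent of $(\xi,a_k)$. By (4) with $\alpha=1$, replacing $W'$ by $W''$ costs at most a multiple of
$$
\mathbb E\big[|\xi|\,|B|\,|a_k|\big]/\Delta\le\|\xi\|_{3/2}\|B\|_{3/2}\|a_k\|_3/\Delta\lesssim\|\xi\|_{3/2}\,D\varepsilon .
$$
By (4) and (5),
$$
\sup_x|\mathbb E\nabla G(W''+x)|\lesssim1+\mathbb E|W-W''|/\Delta\lesssim1 .
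$$
Conditioning on $(\xi,a_k)$ now bounds the remaining term by a multiple of $\mathbb E[|\xi|\,|a_k|]\le2\|\xi\|_{3/2}D\varepsilon$. ∎

### B.2 Main Proof

Let $R_i:=\sum_{j\in N[i]}U_j$. Independence gives $\mathbb E[U_i\cdot F(W-R_i)]=0$ and $\sum_i\mathbb E[R_iU_i^\top]=I_d$. Therefore
$$
\mathbb E[W\cdot F(W)-\operatorname{div}F(W)]=\sum_i\sum_{j\in N[i]}\int_0^1\mathbb E\Big[U_i^\top\big(G(W-sR_i)-\mathbb EG(W)\big)U_j\Big]ds .
$$
The vector $W'$ of Lemma 3 is independent of $(U_i,U_j)$, so the integrand equals
$$
\mathbb E\Big[U_i^\top\big(G(W-sR_i)-G(W')\big)U_j\Big]-\mathbb E\Big[U_i^\top\,\mathbb E\big[G(W)-G(W')\big]\,U_j\Big].
$$
Apply Lemma 3 to the first term with $\xi$ an entry of $U_iU_j^\top$, and to the second with $\xi=1$. Both terms are $\mathcal O(\varepsilon^2(D\varepsilon)^\delta)$. There are at most $nD$ pairs $(i,j)$, so (3) yields (8). ∎

## Appendix C. Two Counterexamples

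In both examples $d=1$, $\Sigma_n=1$, and $W=S_n/\sqrt n$ satisfies $\mathbb P(W=0)\ge1/4$. The test function $(1/4-|x|)_+$ then shows that $\mathcal W_1(\mathcal L(W),\mathcal N(0,1))\ge1/30$.

### C.1 Failure of the Bound (1)

Let $n=2m$, and let $\sigma,e_0,\dots,e_{m-1}$ be independent uniform signs. Put $X_{2j}:=e_j$, $X_{2j+1}:=\sigma e_j$ and $U_i:=X_i/\sqrt n$. Then $W=(1+\sigma)\sum_je_j/\sqrt n$ has variance $1$ and vanishes with probability at least $1/2$.

For $i\in\{2j,2j+1\}$, replace $e_j$ by a fresh sign. This produces a copy of $W$ that is independent of $U_i$ and lies within $4/\sqrt n$ of $W$. Thus $\mathcal W_2^2(\mathcal L(W),\mathcal L(W\mid U_i))\le16/n$. The right side of (1) is at most $16/\sqrt n$, while the left side stays above $1/30$.

The derivation of (1) overlooks that conditioning on the difference of two coupled sums can change the law of $W$ itself.

### C.2 Sharpness of the Factor $D^{1+\delta}$

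Let $D\ge2$, $m:=\lfloor D^{1+2/\delta}\rfloor$ and $n:=mD$. Take $m$ independent variables, each equal to $\pm\sqrt{m/D}$ with probability $1/(2m)$ per sign and to $0$ otherwise. Form $X_0,\dots,X_{n-1}$ by repeating each variable $D$ times.

The neighborhoods have size $D$, and $\Sigma_n=1$. Moreover,
$$
\mathbb E|X_i|^{2+\delta}=m^{\delta/2}D^{-1-\delta/2}\le1,\qquad\mathbb P(W=0)\ge(1-1/m)^m\ge1/4.
$$
Since $n^{\delta/2}$ has order $D^{1+\delta}$, we have $D^\gamma n^{-\delta/2}\to0$ as $D\to\infty$ for every $\gamma<1+\delta$. No such $\gamma$, and in particular not $\gamma=1$, can replace $1+\delta$ in Theorem 2.
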